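\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The Capacity of Massive MIMO with Underlaid D2D Networking and No Channel State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Device-to-device (D2D) links that reuse the uplink spectrum contaminate the channel estimates of a massive MIMO base station. Lin, Heath and Andrews showed that, for a Poisson field of D2D transmitters, the resulting loss vanishes with perfect channel state information (CSI) but rules out all power scaling for a pilot-based matched filter. This paper determines what the best transmitter and receiver achieve when no CSI is given. We find the limit of the capacity in explicit form for every way in which the cellular power can tend to zero, with no restriction on the number of antennas $M$ or the coherence length $T$. With pathloss exponent $\alpha$, the optimal power scaling law is $\max\{1/M,1/\sqrt{MT},T^{-\alpha/2}\}$. Under power scaling, the underlay costs nothing if $T\gg M^{1/(\alpha-1)}$ and destroys the entire capacity if $T\ll M^{1/(\alpha-1)}$. At fixed power and with unlimited antennas, the capacity is $\alpha\log T$ plus a constant, which we identify, whereas the matched filter attains at most $\log T+O(1)$.
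\end{abstract}

\section{Introduction}

\subsection{Background}

A base station (BS) with $M$ antennas can serve its users at very low power. The power may fall as $1/M$ if the BS has perfect channel state information (CSI), and as $1/\sqrt M$ if it relies on pilots of fixed length \cite{marzetta,ngo}. Lin, Heath and Andrews \cite{lin} asked whether this survives when device-to-device (D2D) transmitters, placed on a Poisson point process (PPP), reuse the uplink spectrum. They obtained two opposite answers. With perfect CSI and power $\Theta(1/M)$, the underlay is asymptotically free if the BS cancels an unbounded but $o(M)$ number of the nearest interferers \cite[Prop.~3]{lin}. With pilots and maximum ratio combining (MRC), the D2D signals leak into the channel estimate. This \emph{underlay contamination} makes the rate vanish under any power scaling \cite[Cor.~1]{lin}.

The first answer hands the BS the channels of ever more interferers, and the second concerns one receiver. Neither tells us what the uplink can carry when all channels must be learned within a coherence block of $T$ symbols.

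Later work on D2D underlay improves the achievable rates of chosen receivers through pilot reuse and power control \cite{liu,he,ghazanfari}. Contamination by finitely many users can be removed by subspace methods, given a power margin \cite{muller}, or by exploiting spatial correlation \cite{bjornson}. As for converses, noncoherent networks with infinitely many interferers can have capacity bounded in the transmit power \cite{lozano,villacres}. The closest capacity result is that of Gomez-Cuba \cite{gomez}, who found the order of growth in $M$, $T$ and bandwidth for a link with no interference. To our knowledge, neither the capacity nor the optimal power scaling law was known under a Poisson underlay.

\subsection{Contributions and Outcomes}

\subsubsection{Capacity with scaled power}
Theorem~\ref{thm:1} gives the limit of the capacity as the cellular power tends to zero, uniformly in $M$ and $T$. The converse covers all inputs and receivers. The achieving scheme uses no pilots and no CSI, and the D2D links stay active throughout.

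\subsubsection{The price of the underlay}
The optimal power scaling law is $\max\{1/M,1/\sqrt{MT},T^{-\alpha/2}\}$, where $\alpha$ is the pathloss exponent. The first two terms agree with \cite{gomez}. The third is the part of underlay contamination that no receiver can remove. The underlay is free exactly when $T/M^{1/(\alpha-1)}\to\infty$.

\subsubsection{Capacity with unscaled power}
Theorem~\ref{thm:2} gives the capacity with unlimited antennas up to $o(1)$ as $T\to\infty$. For finite $M$ and fixed power it gives the leading term, $\log\min\{M,T^\alpha\}$.

\subsubsection{A sum rule for the converse}
The received Gram matrix is a spiked matrix model whose noise has a free stable limit, in the sense of \cite{bp,bg}. For Gaussian noise the mutual information of such models is known \cite{lelarge,miolane}. For other invariant noise it has been predicted by the replica method \cite{barbier,chen}. Our proof instead treats each D2D transmitter as a user. Scale invariance of the PPP bounds the sum of their mutual informations, and our achievable rates exhaust this bound. The idea of forcing equality through an integral identity comes from the area theorem of coding theory \cite{measson}.

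\section{Mathematical Models}

\subsection{Network Model}

We use the network of \cite{lin} and consider one BS with $M$ antennas. Every user equipment (UE) transmits from one antenna. The D2D transmitters form a planar PPP of density $\lambda$. They have power $P_{\rm d}$, i.i.d.\ shadowing $\Xi$ of finite mean, and pathloss exponent $\alpha>2$. With noise power $N_0$, their signal-to-noise ratios (SNRs) at the BS, $g_1>g_2>\cdots$, form a PPP $\G$ with
\[
\E\,\#\{i:g_i>g\}=\kappa g^{-\delta},\qquad \delta=\frac2\alpha,\qquad
\kappa=\pi\lambda\,\E[\Xi^\delta]\Big(\frac{P_{\rm d}}{N_0}\Big)^{\delta}.
\]
The cellular UE of interest has SNR $p$. There are $L$ other cellular UEs, in any cells, with SNRs $p_\ell$. We fix $L,\kappa,\alpha$ and a bound $p_{\max}$ on all cellular SNRs. Unless stated otherwise, $\lambda>0$.

\subsection{Baseband Channel Model}

Fading is constant over blocks of $T$ symbols and independent across blocks. In one block the BS receives the $T\times M$ matrix
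\[
Y=\sqrt p\,xh^*+\sum_{\ell=1}^L\sqrt{p_\ell}\,x_\ell\tilde h_\ell^*+\sum_i\sqrt{g_i}\,u_ih_i^*+V .
\]
The channels $h,\tilde h_\ell,h_i$, the noise $V$ and, as in \cite{lin}, the D2D signals $u_i$ have i.i.d.\ $\CN(0,1)$ entries. The cellular signals satisfy $\|x\|^2,\|x_\ell\|^2\le T$, and the laws of the $x_\ell$ are arbitrary. All these variables and $\G$ are independent. Given the signals and $\G$, the columns of $Y$ are i.i.d.\ $\CN(0,\Sigma)$, where
\[
\Sigma=I+W+pxx^*+\sum_\ell p_\ell x_\ell x_\ell^*,\qquad W=\sum_ig_iu_iu_i^* .
\]
Thus $S=YY^*/M$ is a sufficient statistic.

\subsection{Capacity}

The BS may know $\G$ but knows no fading coefficient. The capacity, in nats per symbol and averaged over the D2D locations, is
\[
C=C(M,T,p)=\frac1T\sup_{\|x\|^2\le T}I(x;Y\mid\G),
\]
the supremum being over laws of $x$. We allow $M=\infty$, meaning that $S=\Sigma$ is observed. By data processing and lower semicontinuity of mutual information, $C(\infty,T,p)=\lim_MC(M,T,p)$. The results involve the parameters
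\[
\gamma=pM,\qquad\rho=pT,\qquad\tau=\frac1{p^2MT},\qquad
\eta=\frac{A}{Tp^{\delta}},\qquad A=\frac{\pi\delta\kappa}{\sin\pi\delta}.
\]
We write $D(\cdot\|\cdot)$ for relative entropy and $O_P,o_P$ for orders in probability. The divided difference of a function $\psi$ is $\psi[s,s']=(\psi(s)-\psi(s'))/(s-s')$, with $\psi[s,s]=\psi'(s)$.

\section{Spectral Efficiency with Scaled Transmit Power}

\subsection{Asymptotic Capacity}

Define
\[
F_0(\gamma,\rho)=\begin{cases}
\gamma-\frac\gamma\rho\log(1+\rho),&\gamma\rho\le1,\\[1mm]
\log\frac{\rho(1+\gamma)}{1+\rho}+\frac1\rho-\frac\gamma\rho\log\big(1+\frac1\gamma\big),&\gamma\rho>1,
\end{cases}
\]
\begin{equation}\label{eq:F}
F(\tau,\eta)=\frac4\pi\int_0^\pi\!\!\int_0^\infty
\frac{\big[(1-\tau r^2)\sin\omega-\eta r^\delta\sin((1-\delta)\omega)\big]_+}{1+2r\cos\omega+r^2}\;r\sin\omega\,dr\,d\omega .
\end{equation}

\begin{thm}\label{thm:1}
Let $\bar C=\min\{F_0(\gamma,\rho),F(\tau,\eta)\}$. Then
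\[
\lim_{p\to0}\ \sup_{M,T\ge1}\big|e^{-C}-e^{-\bar C}\big|=0 .
\]
That is, as $p\to0$, we have $C-\bar C\to0$ whenever either is bounded, and they tend to infinity together. If $\lambda=0$, the same holds with $\bar C=F_0$ along every sequence with $p\to0$ and $T\to\infty$.
\end{thm}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

We record some elementary properties of these functions. The integrand in \eqref{eq:F} is at most $r$. It vanishes unless $\tau r^2+(1-\delta)\eta r^\delta<1$, because $\sin((1-\delta)\omega)\ge(1-\delta)\sin\omega$. Hence, away from the origin, $F$ is finite, positive, continuous and strictly decreasing in each argument. It tends to $0$ as $\max\{\tau,\eta\}\to\infty$ and to $\infty$ as $(\tau,\eta)\to(0,0)$.

Integrating over $\omega$ first gives $F(\tau,0)=1/(2\tau)$ for $\tau\ge1$ and $F(\tau,0)=\tau/2-\log\tau$ for $\tau\le1$. By inspection,
\begin{equation}\label{eq:F0}
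F_0\le\min\{2\gamma,F(\tau,0)\},\qquad F_0\ge\log\frac{\gamma\rho}{1+\rho}\quad\text{if }\gamma\rho>1 .
\end{equation}
Also, $F_0\to\log(1+\gamma)$ as $\rho\to\infty$, and $F_0\to F(\tau,0)$ as $\rho\to0$ with $\tau$ fixed. The functions $F_0$ and $F(\tau,0)$ are the spiked Wishart and Wigner mutual informations, cf.\ \cite{lelarge,miolane}. The case $\eta>0$ is new.

\begin{cor}\label{cor:1}
Let $p^*=\max\{1/M,\,1/\sqrt{MT},\,T^{-\alpha/2}\}$ and $p\to0$. Then $C\to0$ if and only if $p/p^*\to0$, and $C\to\infty$ if and only if $p/p^*\to\infty$.
\end{cor}

\begin{cor}\label{cor:2}
Let $p\to0$, and suppose that the capacity $C^0$ without D2D has a limit in $(0,\infty)$. Then $C^0-C\to0$ if and only if $T/M^{1/(\alpha-1)}\to\infty$, and $C\to0$ if and only if $T/M^{1/(\alpha-1)}\to0$.
\end{cor}

Both are proved in Section~\ref{sec:proof}.

\textbf{Remark 1.} For $p=p_0/M$, the limit $\log(1+p_0)$ of \cite[Prop.~3]{lin} is reached with no CSI once $T/M\to\infty$. For $p=p_0/\sqrt M$, a block length of order $M^{1/\alpha}$ is necessary and sufficient for a non-vanishing rate. The MRC rate of \cite[Lemma~2]{lin} would need pilots of length of order $M$. For bounded $T$, the negative conclusion of \cite[Cor.~1]{lin} extends to all schemes.

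\textbf{Remark 2.} The limit does not depend on the other cellular UEs. All cellular UEs therefore attain it simultaneously, and pilot contamination plays no role.

\subsection{Non-asymptotic Bounds}

The following lemma says that a small positive perturbation of $W$ is hard to detect.

\begin{lem}\label{lem:shift}
Given $\G$, let $P_K$ be the law of $W+K$. For Hermitian $K$ and $K'\succeq0$, we have $P_{K+K'}\le e^{\tr K'/g_T}P_K$ as measures.
\end{lem}
\begin{proof}
By translation, iteration and unitary invariance, we may take $K=0$ and $K'=se_1e_1^*$. Let $G=\operatorname{diag}(g_1,\dots,g_T)$. Let $y^*$ be the first row of $(u_1,\dots,u_T)$ and $R$ the remaining rows. Condition on $R$ and on the $u_i$ with $i>T$. Choose a unit vector $n$ with $RGn=0$, write $y=\zeta n+y'$ with $y'\perp n$, and condition on $y'$.

The only random entry left is $W_{11}=g|\zeta+b|^2+\text{const}$, where $g=n^*Gn\ge g_T$, $b$ is fixed and $\zeta\sim\CN(0,1)$. The density of $|\zeta+b|^2$ is $e^{-\xi-|b|^2}I_0(2|b|\sqrt\xi)$ on $\xi\ge0$. Since the Bessel function $I_0$ is increasing, a shift to the right by $s/g$ multiplies this density by at most $e^{s/g}$. Now average over the conditioning.
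\end{proof}

\begin{pro}\label{pro:bounds}
For all $M,T,p$,
\[
C\le\min\Big\{\log(1+pM),\ \frac{p^2MT}2,\ p\,\kappa^{-\alpha/2}\frac{\Gamma(T+\alpha/2)}{\Gamma(T)}\Big\}.
\]
\end{pro}
\begin{proof}
Let a genie remove the other cellular UEs. The first term bounds the coherent capacity without interference. For the others, bound the mutual information by the relative entropy between the outputs for $x$ and for $0$. With the D2D signals removed, this is at most $M[\rho-\log(1+\rho)]\le M\rho^2/2$. With them, it is at most $\rho\,\E[1/g_T]$ by Lemma~\ref{lem:shift}. Finally, $\kappa g_T^{-\delta}$ is Gamma distributed with shape $T$.
\end{proof}

From now on $v$ is uniform on the unit sphere of $\mathbb C^T$. Let $J(\rho)=I(v;Y\mid\G)$ for $x=\sqrt T\,v$ and $L=0$, and let $J^0(\rho)$ be the same quantity without D2D.

\begin{lem}\label{lem:sphere}
The functions $J$ and $J^0$ are nondecreasing, and
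\[
TC\le J(\rho)+1+\log(1+\rho\,\E[1/g_T]),\qquad TC\le J^0(\rho)+1+\log(1+\rho\sqrt M).
\]
\end{lem}
\begin{proof}
Let $0<b<1$. Multiply $Y$ by $\sqrt b$, and add noise of power $1-b$ and an independent D2D field of density $(1-b^\delta)\lambda$. The result has the law of the output at energy $b\rho$. This proves monotonicity.

Remove the other cellular UEs. By concavity and unitary invariance we may take $x=\|x\|v$ with $v$ independent of $\|x\|$, as in \cite{mh}. Then $I(x;Y\mid\G)\le J(\rho)+I(\|x\|;Y\mid v,\G)$. Round $p\|x\|^2$ down to a multiple of $d$. The rounded value has entropy at most $\log(1+\rho/d)$. The remaining information is at most the relative entropy between the outputs at the true and rounded energies, hence at most $d\,\E[1/g_T]$ by Lemma~\ref{lem:shift}. Take $d=1/\E[1/g_T]$.

For the second bound, first remove the D2D signals. The relative entropy is then at most $Md^2/2$, and we take $d=1/\sqrt M$.
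\end{proof}

\subsection{Achievability}

We work along two kinds of sequences with $M,T\to\infty$. Parameters and their limits are denoted by the same letters.

\emph{Regime I:} $T/M\to c\in(0,\infty)$, and $\rho$ has a limit in $(0,\infty)$. Put $X=S$.

\emph{Regime II:} $T/M\to0$, and for some scale $\sigma\to0$,
\[
\frac T{M\sigma^2}\to t,\qquad AT^{\delta-1}\sigma^{-\delta}\to a,\qquad\frac\rho\sigma\to\theta\in(0,\infty),
\]
with $t,a$ finite and not both zero. Put $X=(S-I)/\sigma$. The choice $\sigma=\rho$ gives $(t,a,\theta)=(\tau,\eta,1)$.

Let $x=\sqrt T\,v$. Let $\mu_T$ be the empirical eigenvalue distribution of $X$, and define $\mu_T^v$ by $\int\phi\,d\mu_T^v=v^*\phi(X)v$. The Stieltjes transform of a measure $\mu$ is $m(z)=\int(s-z)^{-1}d\mu(s)$ for $\Im z>0$. On the real line, $m$ denotes its boundary value.

\begin{lem}\label{lem:spec}
In both regimes $\mu_T$ and $\mu_T^v$ converge weakly, in probability, to probability measures $\mu$ and $\mu^v$. Their transforms satisfy
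\begin{align}
\text{I:}&\quad czm^2+(z+c-1)m+1=0,&m^v&=\frac m{1+\rho(1+zm)},\label{eq:I}\\
\text{II:}&\quad z=-\frac1m-tm+am^{\delta-1},&m^v&=\frac m{1+\theta m}.\label{eq:II}
\end{align}
This holds whatever the powers of the other cellular UEs, and Regime II includes $M=\infty$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:spec}.
\end{proof}

In Regime II put
\[
f(\theta)=F(t/\theta^2,a/\theta^\delta),\qquad \nu(d\theta)=\frac{a\sin\pi\delta}\pi\,\theta^{-1-\delta}d\theta .
\]

\begin{lem}\label{lem:int}
In Regime I, $D(\mu\|\mu^v)=F_0(\gamma,\rho)$. In Regime II, $D(\mu\|\mu^v)=\int\log|1+\theta m|^2d\mu=f(\theta)$, and
\begin{equation}\label{eq:identity}
\delta\int f\,d\nu=1-t\sup_{\chi\in C_c^\infty(\mathbb R)}\Big\{2\iint\chi[s,s']\,d\mu(s)\,d\mu(s')-\int\chi^2d\mu\Big\}.
\end{equation}
\end{lem}
\begin{proof}
See Appendix~\ref{app:int}.
\end{proof}

\begin{pro}\label{pro:ach}
In both regimes, $\liminf I(v;Y)/T\ge D(\mu\|\mu^v)$.
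\end{pro}
\begin{proof}
For $\Phi\succ0$, the function $q(w)=\det\Phi/(w^*\Phi w)^T$ is a probability density with respect to the uniform law on the sphere. Take $\Phi=\phi(X)$ with $\phi>0$. Since $I(v;Y)\ge\E\log q(v)$,
\begin{equation}\label{eq:dv}
\frac1TI(v;Y)\ge\E\Big[\int\log\phi\,d\mu_T-\log\int\phi\,d\mu_T^v\Big].
\end{equation}
If $\log\phi$ is bounded and continuous, the right side tends to $\int\log\phi\,d\mu-\log\int\phi\,d\mu^v$. The supremum over such $\phi$ is $D(\mu\|\mu^v)$, by the Donsker--Varadhan formula.
\end{proof}

The corresponding decoder minimizes the sum of $\log(x^*\phi(X)x)$ over the blocks of a codeword. It does not use $\G$. Note that $I(v;Y)\le I(v;Y\mid\G)$, since $v$ and $\G$ are independent.

\subsection{Converse}\label{sec:proof}

The block energies $g_i\|u_i\|^2$ of the D2D transmitters form a PPP whose intensity $\nu_T$ satisfies $\nu_T((\rho,\infty))=\kappa\rho^{-\delta}\Gamma(T+\delta)/\Gamma(T)$. The next result is the sum rule.

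\begin{pro}\label{pro:sum}
Let $T<M<\infty$, and let $s_1,\dots,s_T$ be the eigenvalues of $S$ when all cellular UEs are silent. For every real $\psi\in C_c^\infty(\mathbb R)$,
\[
\delta\!\int\! J\,d\nu_T\le\frac{MT}{M-T}\Big(T+\delta\!\int\!\log(1+\rho)\,\nu_T(d\rho)\Big)
-\E\sum_{i,j}(s_i+s_j)\psi[s_i,s_j]+M\,\E\sum_is_i\psi(s_i)^2 .
\]
\end{pro}
\begin{proof}
See Appendix~\ref{app:sum}.
\end{proof}

\begin{pro}\label{pro:conv}
Let $M<\infty$.
\begin{enumerate}
\item[(a)] In Regime II with $a>0$, $\limsup J(\rho)/T\le D(\mu\|\mu^v)$.
\item[(b)] In Regime I, and in Regime II with $a=0$, $\limsup J^0(\rho)/T\le D(\mu\|\mu^v)$.
\end{enumerate}
\end{pro}
\begin{proof}
Part (b) is proved in Appendix~\ref{app:free}. For (a), let $j_T(\theta)=J(\sigma\theta)/T$, so that $\int J\,d\nu_T=(1+o(1))\,T^2\int j_T\,d\nu$. Apply Proposition~\ref{pro:sum} with $\psi(s)=\frac T{M\sigma}\chi\big(\frac{s-1}\sigma\big)$ and divide by $T^2$. The logarithmic integral is $O(T^\delta)$. The functions $\chi[s,s']$ and $(s+s')\chi[s,s']$ are bounded and continuous. By Lemma~\ref{lem:spec}, the right side therefore tends to
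\[
1-t\Big(2\iint\chi[s,s']\,d\mu\,d\mu-\int\chi^2d\mu\Big).
\]
Optimizing over $\chi$ and using \eqref{eq:identity} gives $\limsup\int j_T\,d\nu\le\int f\,d\nu<\infty$.

On the other hand, $\liminf j_T\ge f$ pointwise by Proposition~\ref{pro:ach}. Apply Fatou's lemma on the complement of an interval $E$ to get $\limsup\int_Ej_T\,d\nu\le\int_Ef\,d\nu$. Since $j_T$ is nondecreasing and $f$ is continuous, short intervals to the right of $\theta$ give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1} and Corollary~\ref{cor:1}]
Take a sequence with $p\to0$ along which $\gamma,\rho,\tau,\eta,T/M$ and $p/p^*$ converge in $[0,\infty]$. If $\lambda=0$, omit $T^{-\alpha/2}$ from $p^*$. It suffices to show that $C$ and $\bar C$ have the same limit.

If $p/p^*\to0$, then one of $\gamma,1/\tau,1/\eta$ tends to $0$. Hence $\bar C\to0$, and $C\to0$ by Proposition~\ref{pro:bounds}.

If $p/p^*$ has a limit in $(0,\infty)$, then $M,T\to\infty$, and there are three cases.
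\begin{itemize}
\item $T/M\to c\in(0,\infty)$. This is Regime I. Lemma~\ref{lem:sphere} and Propositions~\ref{pro:ach} and~\ref{pro:conv}(b) give $C\to F_0$. As $\eta\to0$, \eqref{eq:F0} gives $\bar C\to F_0$.
\item $T/M\to\infty$. Here $\bar C\to\log(1+\gamma)$, which bounds $C$ from above. Independent inputs on sub-blocks of length $\lceil cM\rceil$ give $\liminf C\ge F_0(\gamma,c\gamma)$ by Proposition~\ref{pro:ach}. Let $c\to\infty$.
\item $T/M\to0$. The limits of $\tau$ and $\eta$ are finite and not both zero, which forces $\rho\to0$. This is Regime II with $\sigma=\rho$, so Lemma~\ref{lem:sphere} and Propositions~\ref{pro:ach} and~\ref{pro:conv} give $C\to F(\tau,\eta)$. Moreover $F_0\to F(\tau,0)\ge F(\tau,\eta)$, with $F(0,0)=\infty$. So $\bar C\to F(\tau,\eta)$.
\end{itemize}
In each case the limit lies in $(0,\infty)$, and the bound of Lemma~\ref{lem:sphere} that is used has error $O(\log T)$. For the second bound, note that $\rho\sqrt M=\sqrt{T/\tau}$.

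Finally, \eqref{eq:F0} and the properties of $F$ show that $\bar C\to\infty$ uniformly as $p/p^*\to\infty$. Since $C$ is nondecreasing in $p$, comparison with the power $Bp^*$ for large $B$ shows that $C\to\infty$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
Since $C^0\le\log(1+\gamma)$, the parameter $\gamma$ is bounded below and $M\to\infty$. Pass to subsequences. If $T$ is bounded, then $C\to0$. If $T/M$ is bounded below, then $\eta\to0$ and $C^0-C\to0$. Otherwise $T\to\infty$ and $T/M\to0$. Then $\tau$ has a limit in $(0,\infty)$ by \eqref{eq:F0}, and $C^0\to F(\tau,0)$. Now use $\eta=A(\tau M/T^{\alpha-1})^{1/\alpha}$ and the fact that $F$ decreases strictly to $0$ in $\eta$.
\end{proof}

\section{Spectral Efficiency with Unscaled Transmit Power}

At fixed power and with $M=\infty$, the signal-to-interference ratio of MRC grows at most linearly in the pilot length \cite[Lemma~2]{lin}. The true ceiling is much higher.

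\begin{thm}\label{thm:2}
\begin{enumerate}
\item[(a)] As $T\to\infty$, $C(\infty,T,p)-F(0,\eta)\to0$ uniformly in $0<p\le p_{\max}$. For fixed $p$,
\[
C(\infty,T,p)=\alpha\log(T/A)+2\log p+c_\alpha+o(1),
\]
where $c_\alpha=\lim_{\eta\to0}[F(0,\eta)+\alpha\log\eta]$ is finite.
\item[(b)] For fixed $p$ and $M,T\to\infty$, $C=(1+o(1))\log\min\{M,T^\alpha\}$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app:high}.
\end{proof}

\textbf{Remark 3.} For $\alpha=4$ the limit is elementary (see Appendix~\ref{app:int}):
\begin{equation}\label{eq:four}
F(0,\eta)=2\log(1+\theta)-\frac{2\theta}{1+\theta},\qquad\theta=\eta^{-2}=p\,(T/A)^2 .
\end{equation}
In particular, $c_4=-2$.

\section{Conclusions}

We have determined the capacity of a D2D underlaid massive MIMO uplink without CSI under every power scaling, and at every power when antennas are unlimited and blocks are long. Underlay contamination imposes a limit that no receiver can overcome, but the limit is much milder than pilot-based analysis suggests. Under power scaling it disappears once $T\gg M^{1/(\alpha-1)}$.

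One case is only partly settled. For fixed power and finite $M$ we obtain the leading term of the capacity but not the additive constant. The converse assumes i.i.d.\ Gaussian D2D symbols and a per-block energy constraint. It does not address a BS that decodes the D2D codebooks.

\appendix

\subsection{Proof of Lemma~\ref{lem:spec}}\label{app:spec}

\emph{Step 1: eigenvalues.} A subscript $0$ indicates that the UE of interest is removed. Since $X-X_0$ has rank at most two, it suffices to study $X_0$. Write $S_0=\Sigma_0^{1/2}(I+\Delta)\Sigma_0^{1/2}$, where $\Delta=ZZ^*/M-I$ and $Z$ is standard Gaussian.

There are $O_P(T^\delta)$ transmitters with $g_iT>1$, and the others contribute $O_P(T^\delta)$ to $\tr W$. Hence $\Sigma_0^{1/2}-I$ is the sum of a matrix of rank $o_P(T)$ and a matrix of norm $o_P(1)$. Such terms do not affect limiting spectra. In Regime I, $\mu$ is therefore the Marchenko--Pastur law, which satisfies \eqref{eq:I}.

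In Regime II, $\|\Delta\|=O_P(\sigma)$, so $X_0$ differs from $(W+\Delta)/\sigma$ by terms of the same kind. The spectrum of $\Delta/\sigma$ tends to the semicircle law of variance $t$ \cite{by}, whose transform solves $z=-1/m-tm$. Also $W/\sigma=\frac1T\sum s_iu_iu_i^*$ with $s_i=g_iT/\sigma$, and the counting measure of the $s_i$, divided by $T$, converges vaguely to $\nu$.

We use the following theorem \cite{sb}. Suppose that a Hermitian matrix $B$, independent of the $u_i$, has limiting transform $m_B$, and that the normalized counting measure of the $s_i$ converges weakly to a finite measure $\nu'$. Then $B+\frac1T\sum s_iu_iu_i^*$ has a limiting spectrum with
\[
m(z)=m_B\Big(z-\int\frac{s\,\nu'(ds)}{1+sm(z)}\Big).
\]
Apply this with $B=\Delta/\sigma$ and the points $s_i\in[\epsilon,1/\epsilon]$. The larger points contribute rank $O_P(\epsilon^\delta T)$, and the smaller ones contribute trace $O_P(\epsilon^{1-\delta}T)$. Their effect in L\'evy distance thus vanishes with $\epsilon$, uniformly for large $T$. Letting $\epsilon\to0$ and using $\int s(1+sm)^{-1}\nu(ds)=am^{\delta-1}$ gives the first equation in \eqref{eq:II}.

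\emph{Step 2: the measure $\mu_T^v$.} Put $\sigma=1$ in Regime I. Then
\[
X=\tilde X+\theta_Tvv^*,\qquad\tilde X=X_0+vb^*+bv^*,\qquad
\theta_T=\frac{\rho\|h\|^2}{\sigma M},\qquad b=\frac{\sqrt\rho}{\sigma M}Y_0h .
\]
Given $Y_0$, the vector $b$ is $\CN(0,k_TS_0/T)$ and independent of $v$, where $k_T=\rho T/(M\sigma^2)$. Let $R=(X_0-z)^{-1}$. Both $\|R\|$ and $\|S_0R\|$ are bounded. If $k_T$ is bounded, second-moment bounds give, in probability,
\[
v^*Rv\to m,\qquad v^*Rb\to0,\qquad b^*Rv\to0,\qquad b^*Rb-\frac{k_T}T\tr S_0R\to0 .
\]
Let $\beta=\lim b^*Rb$. The Woodbury identity gives
\begin{equation}\label{eq:wood}
\tilde m_T:=v^*(\tilde X-z)^{-1}v\to\frac m{1-\beta m},\qquad
m_T^v=\frac{\tilde m_T}{1+\theta_T\tilde m_T}.
\end{equation}
In Regime I, $\beta=\rho c(1+zm)$ and $\theta_T\to\rho$, and the quadratic equation for $m$ yields \eqref{eq:I}. In Regime II, $k_T\to0$, so $\beta=0$ and \eqref{eq:II} follows. For $M=\infty$, take $\Delta=0$, $b=0$ and $\theta_T=\rho/\sigma$. \qed

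\subsection{Proof of Lemma~\ref{lem:int}}\label{app:int}

\emph{Regime I.} On the continuous part of $\mu$, \eqref{eq:I} gives $|m|^2=1/(cs)$ and $2\Re m=(1-c-s)/(cs)$. Taking the imaginary part of $m^v$ gives
\[
\frac{d\mu}{d\mu^v}=\phi(s):=1+\gamma-\frac{\gamma s}{1+\rho}.
\]
If $c>1$, the atoms at $0$ have the same ratio $\phi(0)$.

For $u\ge\sqrt c$ put $z(u)=(1+u)(1+c/u)$. Then $m(z(u))=-1/(u+c)$, and integration from $u=\infty$ gives
\[
\int\log(z(u)-s)\,d\mu(s)=\frac1u+\log(u+c)-\frac1c\log\Big(1+\frac cu\Big).
\]
The zero of $\phi$ is $z(u)$ with $u=\max\{\rho,1/\gamma\}$. Substituting gives $\int\log\phi\,d\mu=F_0$. If $\gamma\rho>1$, then $m^v$ has a pole at the zero of $\phi$, so $\mu^v$ has an atom there. This is the outlier of \cite{bbp}.

\emph{Regime II.} Let $z(w)=-1/w-tw+aw^{\delta-1}$. For $w=re^{i\omega}$,
\begin{equation}\label{eq:imz}
r\Im z(w)=(1-tr^2)\sin\omega-ar^\delta\sin((1-\delta)\omega).
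\end{equation}
The set $\Omega=\{w:\Im w>0,\ \Im z(w)>0\}$ is therefore bounded and connected. The identity $m(z(w))=w$ holds on the range of $m$ and extends analytically to $\Omega$. So $m$ maps the upper half-plane conformally onto $\Omega$. In particular, $m$ is bounded and $\mu$ has density $\Im m/\pi$. From \eqref{eq:II},
\begin{equation}\label{eq:tail}
zm=-1-tm^2+am^\delta=-1+O(|z|^{-\delta}),\qquad |1/m|=O(1+|z|).
\end{equation}
As $\Im m^v=\Im m/|1+\theta m|^2$, we obtain $D(\mu\|\mu^v)=\frac1\pi\int U(m(s))\,ds$ with $U(w)=\Im w\,\log|1+\theta w|^2$.

The function $U\circ m$ is bounded and $O(|z|^{-2})$, and $\Im z\,|m'|\le\Im m$. Green's identity on $\{\Im z>y\}$, applied to $U\circ m$ and $\Im z-y$, thus has no boundary term at infinity. The Laplacian of $U$ is $4\theta^2\Im w/|1+\theta w|^2\ge0$. Letting $y\to0$ and changing variables conformally,
\[
D(\mu\|\mu^v)=\frac1\pi\iint_\Omega\Im z(w)\,\frac{4\theta^2\Im w}{|1+\theta w|^2}\,d^2w .
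\]
By \eqref{eq:imz} and the substitution $r\mapsto r/\theta$, this equals $f(\theta)$.

\emph{Proof of \eqref{eq:identity}.} We have $\delta\int\log|1+\theta w|\,\nu(d\theta)=a\Re w^\delta$, and the integral converges absolutely, uniformly on $\overline\Omega$. By Fubini's theorem and \eqref{eq:tail},
\[
\delta\int f\,d\nu=2\int\Re(1+sm+tm^2)\,d\mu .
\]
Closing the contour in the upper half-plane gives $\Im\int sm^2ds=-\pi$ and $\int m^3ds=0$. The first identity means $\int s\Re m\,d\mu=-1/2$. The second gives $\int\Re(m^2)\,d\mu=-2\int(\Re m)^2d\mu$. Hence
\[
\delta\int f\,d\nu=1-4t\int(\Re m)^2d\mu .
\]
Finally, $\iint\chi[s,s']\,d\mu\,d\mu=-2\int\chi\Re m\,d\mu$. The supremum in \eqref{eq:identity} is therefore $4\int(\Re m)^2d\mu$, approached as $\chi\to-2\Re m$ in $L^2(\mu)$. \qed

To obtain \eqref{eq:four}, take $(t,a,\delta)=(0,1,\frac12)$. Then $m=(\frac12-i\xi)^{-2}$ at $s=\frac14+\xi^2$ for $\xi>0$. It follows that $f(\theta)=2H(\theta)-2H(0)$, where by residues
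\[
H(\theta)=\int_{\mathbb R}\frac{\xi^2\log\big(\frac14+(\xi+\sqrt\theta)^2\big)}{\pi(\frac14+\xi^2)^2}\,d\xi=\log(1+\theta)+\frac1{1+\theta}.
\]

\subsection{Proof of Proposition~\ref{pro:sum}}\label{app:sum}

\emph{Step 1: the cost of extra noise.} Let $\Sigma\succeq I$ be random with finite mean, and let $K\succeq0$ be fixed. Let $Y_\xi$ have conditionally i.i.d.\ $\CN(0,\Sigma_\xi)$ columns, where $\Sigma_\xi=\Sigma+\xi K$. Apply de Bruijn's identity \cite{pv} to the entropy of $Y_\xi$, with and without conditioning on $\Sigma$. The two scores are $-\Sigma_\xi^{-1}Y_\xi$ and its conditional expectation given $Y_\xi$. So for any matrix $\Psi=\Psi(Y_\xi)$, in Frobenius norm,
\begin{equation}\label{eq:db}
-\frac d{d\xi}I(\Sigma;Y_\xi)=\E\big\|K^{1/2}\big(\Sigma_\xi^{-1}Y_\xi-\E[\Sigma_\xi^{-1}Y_\xi\mid Y_\xi]\big)\big\|^2
\le\E\|K^{1/2}(\Sigma_\xi^{-1}-\Psi)Y_\xi\|^2 .
\end{equation}
Take $\Psi=S^{-1}$, where $S=Y_\xi Y_\xi^*/M$. Since $\E[S^{-1}\mid\Sigma]=\frac M{M-T}\Sigma_\xi^{-1}$, the right side equals $\frac{MT}{M-T}\E\tr K\Sigma_\xi^{-1}$. Integrating over $\xi$,
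\begin{equation}\label{eq:noise}
I(\Sigma;Y_0)-I(\Sigma;Y_1)\le\frac{MT}{M-T}\log\det(I+K).
\end{equation}

\emph{Step 2: thinning.} With all cellular UEs silent, let $\Lambda(k,N)=I(\{u_i\};Y\mid\G)$ for density $k\lambda$ and noise power $N$. This is finite, being at most $MT\,\E\log(1+\sum g_i/N)$. Rescaling $Y$ shows that $\Lambda(k,1)=\Lambda(1,k^{-1/\delta})$.

Tag each D2D transmitter independently with probability $\epsilon$, and condition on $\G$ and the tags. The chain rule splits $\Lambda(1,1)$ into two terms.

The first term is the information about the tagged signals. As they are independent, it is at least the sum of their individual mutual informations. By the Mecke formula, each tagged transmitter sees a PPP of density $\lambda$. Conditioning on its norm shows that one with SNR $g$ contributes at least $\E J(g\|u\|^2)$. So the first term is at least $\epsilon\int J\,d\nu_T$.

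The second term is the information about the untagged signals given the tagged ones. The latter act as Gaussian noise of known covariance $K=\sum_{\rm tagged}g_iu_iu_i^*$. Since $\log\det(I+K)\le\sum_{\rm tagged}\log(1+g_i\|u_i\|^2)$, \eqref{eq:noise} shows that this term is at least
\[
\Lambda(1-\epsilon,1)-\epsilon\frac{MT}{M-T}\int\log(1+\rho)\,\nu_T(d\rho).
\]
Therefore
\begin{equation}\label{eq:thin}
\int J\,d\nu_T\le\frac{\Lambda(1,1)-\Lambda(1,(1-\epsilon)^{-1/\delta})}\epsilon+\frac{MT}{M-T}\int\log(1+\rho)\,\nu_T(d\rho).
\end{equation}

\emph{Step 3: the derivative in $N$.} Use \eqref{eq:db}, given $\G$, with $K=I$ and $\Psi=S^{-1}+\psi(S)$. Gaussian integration by parts (the Stein--Haff identity) gives
\[
\E\tr Y^*\Sigma^{-1}\psi(S)Y=\E\sum_{j,k}\frac{\partial(\psi(S)Y)_{jk}}{\partial Y_{jk}}
=\E\Big[M\tr\psi(S)+\sum_{i,j}s_j\psi[s_i,s_j]\Big].
\]
Here we used that, in an eigenbasis of $S$, the differential of $\psi(S)$ multiplies entry $(i,j)$ by $\psi[s_i,s_j]$. Also $\tr Y^*S^{-1}\psi(S)Y=M\tr\psi(S)$. Expanding the square in \eqref{eq:db}, for $N\ge1$,
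\[
-\partial_N\Lambda(1,N)\le\frac{MT^2}{M-T}-\E\sum_{i,j}(s_i+s_j)\psi[s_i,s_j]+M\,\E\sum_is_i\psi(s_i)^2 .
\]
The eigenvalues here are taken at noise power $N$. Both sums are bounded continuous functions of $S$, so the right side is continuous in $N$. Insert this bound in \eqref{eq:thin} and let $\epsilon\to0$. \qed

\subsection{Proof of Proposition~\ref{pro:conv}(b)}\label{app:free}

In Regime II we may take $\sigma=\rho$. If $\lim\gamma\rho\le1$, the bound $J^0\le M[\rho-\log(1+\rho)]$ from Proposition~\ref{pro:bounds} suffices. So let $\lim\gamma\rho>1$. We estimate a rank-one spherical integral, as in \cite{gm}.

Put $H=(1+\gamma)I-\frac\gamma{1+\rho}S$. The likelihood of $v$ is proportional to $e^{-Tv^*Hv}$, and $\E v^*Hv=1$. Hence
\[
J^0=-T-\E\log\mathcal Z,\qquad\mathcal Z=\int e^{-Tw^*Hw}dw ,
\]
where $dw$ is the uniform law.

The matrix $H$ is an affine function of $X$, and this function converges to $\phi=d\mu/d\mu^v$. In Regime I, $\phi$ was computed in Appendix~\ref{app:int}. In Regime II, $\phi(s)=|1+m|^2=1+(1-s)/\tau$ on the support of $\mu$, and $m(1+\tau)=-1$. In both regimes $\mu^v$ has an atom at the zero of $\phi$. So, for $\epsilon>0$, the eigenvalues $h_1\le\dots\le h_T$ of $H$ satisfy $h_1\le\epsilon$ with probability tending to one.

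Let $k_j=\max\{h_j,0\}+\epsilon$. In an eigenbasis of $H$, the last $T-1$ coordinates of $w$ have density $\Gamma(T)/\pi^{T-1}$ on the unit ball. When $h_1\le\epsilon$, it follows that
\[
\mathcal Z\ge e^{-T\epsilon}\frac{\Gamma(T)}{T^{T-1}\prod_{j\ge2}k_j}\,\mathbb P(\|\xi\|\le1\mid H),
\]
where the $\xi_j\sim\CN(0,1/(Tk_j))$ are conditionally independent. Given $H$, the variance of $\|\xi\|^2$ is at most $1/(T\epsilon^2)$, and its mean tends to $\int(\phi+\epsilon)^{-1}d\mu<1$. So the last factor tends to one. As $\|H\|=O_P(1)$,
\[
-1-\frac1T\log\mathcal Z\le\epsilon+\int\log(\phi+\epsilon)\,d\mu+o_P(1).
\]
By Jensen's inequality, $-\frac1T\log\mathcal Z\le\frac1T\tr H$. The latter has mean at most $1+\gamma\rho$ and variance at most $\gamma\rho/T^2$. We may therefore take expectations, and then let $\epsilon\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:2}}\label{app:high}

Take $\sigma=A^{1/\delta}T^{1-1/\delta}$. Then $a=1$ and $\theta=\rho/\sigma=p(T/A)^{\alpha/2}=\eta^{-1/\delta}$. Let $\mu,m,f$ correspond to $(t,a)=(0,1)$, so that $F(0,\eta)=f(\theta)$. By \eqref{eq:tail}, $\mu(\{|s|>B\})=O(B^{-\delta})$, and $c_*=\int\log|m|^2d\mu$ is finite. From \eqref{eq:wood} we have
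\begin{equation}\label{eq:small}
\Im m_T^v(z)\le\frac1{\theta_T^2\Im\tilde m_T(z)},\qquad\mu_T^v([-y,y])\le2y\Im m_T^v(iy).
\end{equation}

In Steps 1 and 2, $M=\infty$. For bounded $\theta$, part (a) follows from Theorem~\ref{thm:1} by letting $M\to\infty$. So let $\theta\to\infty$.

\emph{Step 1: upper bound.} We compare $\theta$ with a large fixed $\theta_0$. Put $\epsilon=\theta_0/\theta$ and $r=\theta_0^{-5/8}$. Given $\G$, let $P_K$ now be the law of $W/\sigma+K$. Lemma~\ref{lem:shift} holds with $k=\sigma/g_T$ in place of $1/g_T$, and $\E k=O(T)$.

Let $B_v$ be the set of unit vectors $w\propto v+\zeta$ with $\zeta\perp v$ and $\|\zeta\|\le r$. For such $w$, let $w'\propto v+\epsilon\zeta$ be a unit vector. Cauchy--Schwarz, applied to $v+\epsilon\zeta=\epsilon(v+\zeta)+(1-\epsilon)v$, gives
\[
\theta_0ww^*+(\theta-\theta_0)vv^*\succeq(\theta-\theta_0r^2)\,w'w'^* .
\]
The two traces differ by $\theta_0r^2$. In the coordinate $\zeta$, the uniform law on lines has density proportional to $(1+\|\zeta\|^2)^{-T}$. Its image under $w\mapsto w'$ is therefore at most $\epsilon^{-2T}$ times the uniform law.

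Let $Q_v=\int_{B_v}P_{\theta_0ww^*}dw$. By Lemma~\ref{lem:shift}, the translate of $Q_v$ by $(\theta-\theta_0)vv^*$ is at most $e^{k\theta_0r^2}\epsilon^{-2T}Q$, where $Q=\int P_{(\theta-\theta_0r^2)ww^*}dw$. The same translation takes $P_{\theta_0vv^*}$ to $P_{\theta vv^*}$. As $Q$ does not depend on $v$,
\begin{align}
J(\sigma\theta)\le\E D(P_{\theta vv^*}\|Q)&\le\E D(P_{\theta_0vv^*}\|Q_v)+\theta_0r^2\E k+2T\log(1/\epsilon)\notag\\
&=J(\sigma\theta_0)-\E\log\Pi(B_v)+O(\theta_0^{-1/4}T)+2T\log(\theta/\theta_0).\label{eq:compare}
\end{align}
Here $\Pi$ is the posterior law of the input given $\G$ and the output $X$ at level $\theta_0$.

To bound the posterior term, let $\hat v=v+n$, with $n$ uniform in the ball of radius $r_0=r/3$. Given also $\hat v$, the posterior is supported in $B_v$. Hence $-\E\log\Pi(B_v)\le I(v;\hat v\mid X,\G)$. The entropy of $n$ is $T\log(\pi er_0^2/T)+O(\log T)$. Bound the conditional entropy of $\hat v$ using the density $\CN(0,\psi(X)/T)$, where $\psi\ge r_0^2$ is bounded and continuous. By Lemma~\ref{lem:spec}, with $\mu^v$ taken at level $\theta_0$,
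\[
\limsup\frac1TI(v;\hat v\mid X,\G)\le\int\log\frac\psi{r_0^2}\,d\mu+\int\frac{d\mu^v}\psi .
\]
Let $y=\theta_0^{1/4}$. Take $\psi=r_0^2$ on $[-y,y]$ and $\psi=\theta_0$ outside $[-2y,2y]$, interpolating linearly in between. The first integral is $O(\theta_0^{-\delta/4}\log\theta_0)$. The limiting form of \eqref{eq:small} gives $\mu^v([-2y,2y])=O(y^2/\theta_0^2)$, so the second integral is $O(\theta_0^{-1/4})$.

The bounded case gives $J(\sigma\theta_0)/T\le f(\theta_0)+o(1)$. So \eqref{eq:compare} and Lemma~\ref{lem:sphere} yield
\begin{equation}\label{eq:upper}
\limsup\,(C-2\log\theta)\le\liminf_{\theta_0\to\infty}\big(f(\theta_0)-2\log\theta_0\big).
\end{equation}
Moreover, $f(\theta_0)-2\log\theta_0=\int\log|m+1/\theta_0|^2d\mu$ has upper limit at most $c_*$, by Fatou's lemma.

\emph{Step 2: lower bound.} Use \eqref{eq:dv} with $\phi(s)=\phi_0(s)+\epsilon/(1+s^2)$, where $\epsilon>0$ is now fixed and $\phi_0\ge0$ is continuous with compact support. By \eqref{eq:wood}, $\theta^2\Im m_T^v\to\Im(-1/m)$ in probability. Since $1/m$ is locally bounded, Stieltjes inversion shows that $\theta^2\mu_T^v$ converges vaguely to $|m|^{-2}\mu$. Hence
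\[
\theta^2\int\phi\,d\mu_T^v\to\int\phi_0|m|^{-2}d\mu+\epsilon\Im(-1/m(i)).
\]

We check uniform integrability. For $q=\delta/2$, the map $K\mapsto\tr K^q$ is subadditive on positive semidefinite matrices (Rotfel'd's inequality). Apply this to each cellular UE, to each D2D transmitter with $g_iT>\sigma$, and to the sum of the remaining D2D terms. This gives $\E\tr X^q=O(T)$ and $\E\tr X_0^q=O(T)$. Consequently $\int\log(1+s^2)\,d\mu_T$ and $v^*\log(I+X_0^2)v$ are bounded in $L^2$. Up to additive constants, the first dominates $\int|\log\phi|\,d\mu_T$. The second dominates $\log(\theta^2\int\phi\,d\mu_T^v)$, by \eqref{eq:small} at $z=i$ and Jensen's inequality. Therefore
\[
\liminf\,(C-2\log\theta)\ge\int\log\phi\,d\mu-\log\Big(\int\phi_0|m|^{-2}d\mu+\epsilon\Im(-1/m(i))\Big).
\]
Let $\phi_0$ approach $|m|^2$ restricted to $[-B,B]$, then let $B\to\infty$ and $\epsilon\to0$. The lower bound becomes $c_*$.

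Together with \eqref{eq:upper}, this shows that both $C-2\log\theta$ and $f(\theta)-2\log\theta$ tend to $c_*$. Part (a) follows, with $c_\alpha=c_*$.

\emph{Step 3: part (b).} The upper bound follows from (a) and $C\le\log(1+pM)$. For the lower bound we may assume that $M/T^\alpha$ stays between positive constants. Indeed, if $M\ge T^\alpha$ we discard antennas. Otherwise we cut the block into sub-blocks with lengths between $\lfloor M^{1/\alpha}\rfloor$ and twice that.

Then $t=0$, and $k_T=pT^\alpha/(A^\alpha M)$ is bounded. Along a subsequence \eqref{eq:wood} applies, with $\beta=m\lim k_T$. By \eqref{eq:small}, $\mu_T^v([-B,B])=O_P(\theta^{-2})$ for fixed $B$. For $\phi=\mathbf 1_{[-B,B]}+\theta^{-2}$, the density $q$ of Proposition~\ref{pro:ach} therefore satisfies
\[
\frac1T\log q(v)\ge\big(\mu([-B,B])-o_P(1)\big)\log\theta^2 .
\]
Using the density $(1+q)/2$ instead gives $I(v;Y)\ge\E[\log q(v)]_+-\log2$. Let $B\to\infty$, and recall that $\log\theta^2=\alpha\log T+O(1)$. \qed

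\end{document}
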